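\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\mathsf{T}}

\title{Formulas with Exactly $k$ Solutions:\\ A Dichotomy for All Constraint Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reductions from weighted to unweighted model counting rely on formulas with a
prescribed number $k$ of solutions. CNFs realize every $k$, whereas XOR systems
realize only zero and powers of two. This suggests a question: \emph{which kinds of
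constraints can realize many values of $k$, and which can encode weights?}

We answer it for every finite constraint language over a finite domain. If the
language is on the polynomial-time side of the \#CSP dichotomy, only $K^{o(1)}$
integers up to $K$ are solution counts, however large the instances. If it is on the
\#P-hard side, $K^{\Omega(1)}$ integers are. Thus the set of solution counts alone
determines the complexity of counting. The hard languages are also exactly those
that encode every $b$-bit weight with $O(b)$ constraints. For complex weights we show
that instances of size $n$ take $2^{o(n)}$ values on the tractable side of the
Cai--Chen dichotomy and $2^{\Omega(n)}$ values on the hard side. All these bounds are
unconditional.
\end{abstract}

\section{Introduction}

Model counting asks how many assignments satisfy a formula. In applications the
literals usually carry weights. Chakraborty, Fried, Meel and Vardi \cite{CFMV} remove
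a weight $k/2^b$ by attaching a formula with $O(b)$ clauses and exactly $k$
solutions. Chandran, Gajjala and Meel \cite{CGM} asked how small such a formula can
be. They proved that $O(\sqrt{\log k}\log\log k)$ clauses or terms always suffice and
that $\Omega(\log\log k)$ are sometimes needed.

This approach depends on the kind of constraint used. It fails for systems of XOR
equations, whose solution sets are affine spaces. These systems are also the only
Boolean constraints for which counting is easy, unless all of \#P is \cite{CH}. Over
larger domains the easy cases are much richer. They were identified by Bulatov
\cite{Bul} and by Dyer and Richerby \cite{DR}, and for weighted constraints by Cai,
Chen and Lu \cite{CCL} and Cai and Chen \cite{CC}. We ask: \emph{is the supply of
formulas with exactly $k$ solutions always tied to the hardness of counting?}

A \emph{constraint language} $\Gamma$ is a finite set of functions $f:D^r\to\C$, of
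various arities, on a finite domain $D$. An \emph{instance} $I$ applies functions
from $\Gamma$ to tuples of variables, with repetitions allowed. Its size $|I|$ is the
number of variables plus the number of constraints. Its \emph{count} $Z(I)$ is the
sum, over all assignments, of the product of the constraints. For $0/1$-valued
functions this is the number of solutions.

\begin{definition}
Let $\sigma_\Gamma(K)$ be the number of integers $k\in[1,K]$ that equal $Z(I)$ for
some instance $I$ of any size. Let $\tau_\Gamma(n)$ be the number of distinct counts
of instances of size at most $n$.
\end{definition}

For algebraic weights, computing $Z$ takes polynomial time if $\Gamma$ is
\emph{balanced} (Definition~\ref{def:bal}), and is \#P-hard otherwise. Our main result
says that this boundary is visible in the counts themselves.

\begin{theorem}[Main Result]\label{thm:main}
Let $\Gamma$ take nonnegative integer values.
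\begin{enumerate}
\item[(a)] If $\Gamma$ is balanced, then $\sigma_\Gamma(K)\le K^{o(1)}$.
\item[(b)] Otherwise there is $c>0$ with $\sigma_\Gamma(K)\ge K^{c}$ for all large $K$.
\end{enumerate}
\end{theorem}

So any finite language that realizes every $k$, or even a positive proportion of all
$k$, has a \#P-hard counting problem. Also, there is no count-preserving map from the
instances of an unbalanced language to those of a balanced one, even if the map need
not be computable.

The same boundary decides which languages can encode weights. A \emph{gadget} is an
instance with a list of $r\ge0$ terminal variables, possibly with repetitions. Its
\emph{signature} $g:D^r\to\C$ gives the total weight of the assignments with
prescribed values on the terminals.

\begin{theorem}\label{thm:weights}
A language with nonnegative real values is unbalanced if and only if there are $C$,
$r$ and $\mathbf u,\mathbf v\in D^r$ with the following property. For every integer
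$b\ge1$ and every real $\lambda\in[2^{-b},2^b]$, some gadget of size at most $Cb$ has
$g(\mathbf v)>0$ and
\[
\bigl|g(\mathbf u)/g(\mathbf v)-\lambda\bigr|\le 2^{-b}.
\]
\end{theorem}

In particular, in each such language every $k\ge2$ is the integer nearest to
$g(\mathbf u)/g(\mathbf v)$ for a gadget of size $O(\log k)$. Finally, we obtain a
dichotomy that allows arbitrary cancellation.

\begin{theorem}\label{thm:complex}
Let $\Gamma$ take complex values. If $\Gamma$ is balanced, then
$\tau_\Gamma(n)\le2^{o(n)}$. Otherwise $\tau_\Gamma(n)\ge2^{\Omega(n)}$.
\end{theorem}

Clauses of unbounded width do not form a finite language, so these theorems do not
narrow the numerical gap in \cite{CGM}. They classify the finite languages in which
the problem behind that paper has a solution.

\paragraph*{Organization:} Section~\ref{sec:conn} defines balance, reviews earlier
work, and relates signatures to counts. Section~\ref{sec:lower} treats unbalanced
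languages. Section~\ref{sec:upper}, which contains the main argument, treats balanced
ones. Section~\ref{sec:concl} lists open problems.

\section{Connection to Counting Constraint Satisfaction}\label{sec:conn}

\subsection{Notation}

We write $[p]=\{1,\dots,p\}$ and $\log=\log_2$. Constants may depend on $\Gamma$. Let
$\K$ be the field generated by the values of $\Gamma$. It is finitely generated, so it
contains a finite number $N$ of roots of unity. The group of $N$-th powers in $\K^*$
is torsion-free.

For a function or matrix $F$ and $k\in\mathbb Z$, let $F^{[k]}$ be the entrywise power,
with zero entries left at zero. Thus $F^{[0]}$ is the indicator of the support.
Splitting the arguments of a function into two groups turns it into a matrix. We often
use the following consequence of the Vandermonde determinant.

\begin{observation}\label{obs:vdm}
If $\gamma_1,\dots,\gamma_j\in\C^*$ are distinct and $\sum_i c_i\gamma_i^k=0$ for all
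integers $k\ge1$, then every $c_i$ is zero.
\end{observation}

\subsection{Problem Definition}

\begin{definition}\label{def:bal}
The language $\Gamma$ is \emph{balanced} if every matrix $M$ obtained from a
signature satisfies, for every choice of two rows and two columns in any order,
\begin{equation}\label{eq:B}
M_{11}M_{12}M_{21}\bigl((M_{11}M_{22})^N-(M_{12}M_{21})^N\bigr)=0.
\end{equation}
\end{definition}

By \eqref{eq:B}, three nonzero corners of a $2\times2$ submatrix force the fourth to
be nonzero. So the support of $M$ is a union of rectangles with disjoint row sets and
disjoint column sets. We call these rectangles \emph{blocks}. On each block $M^{[N]}$
has rank one. If $M$ is nonnegative, then $M$ itself has rank one on each block, and
we call it \emph{block-rank-one}.

Repeated terminals do not affect the definition. Indeed, if three corners are nonzero,
a variable shared by rows and columns has the same value at all four corners. Hence
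for nonnegative languages Definition~\ref{def:bal} is the definition in \cite{CCL}.

\begin{theorem}[\cite{CCL,CC}]\label{thm:known}
Let $\Gamma$ take algebraic values. Computing $Z$ takes polynomial time if $\Gamma$ is
balanced, and is \#P-hard otherwise.
\end{theorem}

For nonnegative values this is Theorem 1 of \cite{CCL}. For complex values it
reformulates the criterion of \cite{CC}, as we check in Appendix~\ref{app:cc}. It is
used only to interpret our results.

\subsection{Combinatorial Background}

The values of individual counting functions have long been studied. Linek \cite{Lin}
showed that every positive integer counts the independent sets of a bipartite graph.
Chan and Pak \cite{CP} use constructions with prescribed counts to prove that testing
equality of counts is hard. Chan, Kontorovich and Pak \cite{CKP}, and then Alon,
Buci\'c and Gishboliner \cite{ABG}, found exponentially many spanning tree counts.
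Closest to our lower bound, Miyazaki, Pohoata and Zheng \cite{MPZ} showed that the
chromatic polynomial takes exponentially many values at each real point other than
$0,1,2$. Like these last three papers, we use products of transfer matrices.

Exponentially precise weight gadgets are known for particular spin systems; see
\cite{BGGS,GSV,FGL}. Our proof for general languages uses a covering argument for sums
of Cantor sets, in the spirit of \cite{CHM}. We know of no earlier general upper bound
on the number of counts. Ours starts from versions of the vector representation of
\cite{CCL} and the block orthogonality of \cite{CC}, which we reprove in the form
needed.

No such dichotomy holds for counting problems in general. Spanning trees are counted
in polynomial time, yet a $k$-cycle has exactly $k$ of them.

\subsection{Connection between Signatures and Counts}

\begin{lemma}\label{lem:sig}
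For every $r$ there are constants $d,c$ such that gadgets of size at most $n$ with $r$
terminals have at most $\tau_\Gamma(n+c)^d$ distinct signatures.
\end{lemma}

\begin{proof}
Gluing two gadgets along their terminals multiplies their signatures, and the constant
$1$ is a signature. So the span $\mathcal A$ of the signatures is a unital subalgebra
of $\C^{D^r}$. It therefore consists of all functions constant on the parts of some
partition of $D^r$. In particular, the form $\langle g,h\rangle=\sum_a g(a)h(a)$ is
nondegenerate on $\mathcal A$. Fix signatures $h_1,\dots,h_d$ forming a basis. A
signature $g$ is determined by the numbers $\langle g,h_j\rangle$, and each is the
count of an instance obtained by gluing on a fixed gadget.
\end{proof}

\section{Proof of Lower Bound}\label{sec:lower}

In this section $\Gamma$ is unbalanced. We first build a chain of transfer matrices.
For matrices $G_z$ and a word $w=z_1\cdots z_n$, write $G_w=G_{z_1}\cdots G_{z_n}$.

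\begin{lemma}[Chain lemma]\label{lem:chain}
There are $p\ge2$, tuples $e_1,\dots,e_p\in D^r$, scalars $s_1,\dots,s_p\in\K^*$ and an
invertible symmetric matrix $T\in(\K^*)^{p\times p}$ with these properties.
\begin{enumerate}
\item[(a)] For $i\ne j$, the number $T_{ii}T_{jj}/T_{ij}^2$ is not a root of unity. If
$\Gamma$ is nonnegative, all $T_{ij}$ and $s_i$ are positive.
\item[(b)] Put $G_z=T\diag(s_iT_{iz})_{i\in[p]}$. For every word $w$ over $[p]$ there is
a gadget of size $O(|w|+1)$ whose signature at $(e_i,e_j,e_1,\dots,e_p)$ is
$(G_wT)_{ij}$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a signature matrix violating \eqref{eq:B}, with rows indexed by $D^r$.

\emph{Nonnegative case.} View the support of $M$ as a bipartite graph, and let $Q$ be
the set of rows in the component containing the violation. Partition $Q$ into classes
$Q_1,\dots,Q_p$ of proportional rows. Then $p\ge2$. Choose $e_i\in Q_i$, and write the
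row $M_x$ as $d_xM_{e_i}$ for $x\in Q_i$.

The matrix $B=(MM^\tr)^{|Q|}$ is a signature. It is positive on $Q\times Q$ and zero
between $Q$ and its complement. It is the Gram matrix of the rows of $M$ for an inner
product on their span. Hence $B_{e_ie_j}^2<B_{e_ie_i}B_{e_je_j}$ for $i\neq j$. Put
\[
T_{ij}=B_{e_ie_j}^{\,h},\qquad s_i=\sum_{x\in Q_i}d_x^{\,3h}.
\]
After scaling to unit diagonal, $T$ tends to the identity as $h\to\infty$. Fix $h$ so
that $T$ is invertible. Then (a) holds.

The signature $H=B^{[h]}$ satisfies $H(x,y)=d_x^hd_y^hT_{ij}$ on $Q_i\times Q_j$. For
$w=z_1\cdots z_n$, use the gadget
\[
\sum_{x_1,\dots,x_n\in D^r}\ \prod_{l=0}^{n}H(x_l,x_{l+1})\prod_{l=1}^{n}H(x_l,y_{z_l})
\]
with terminals $x_0,x_{n+1},y_1,\dots,y_p$. At the stated terminal values, each inner
$x_l$ must lie in $Q$. It occurs in three factors, so summing it over a class $Q_i$
contributes $s_i$. This gives (b).

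\emph{General case.} Replace $M$ by $M^{[N]}$. Its nonzero entries generate a free
abelian group, with basis $\gamma=(\gamma_1,\dots,\gamma_e)$. Replacing the $\gamma_i$ by
indeterminates gives a matrix $M(t)$ of Laurent monomials and zeros. Evaluate $t$ at
distinct primes. The resulting nonnegative matrix still has a $2\times2$ submatrix with
at least three nonzero entries and nonzero determinant. Choose $Q$, $Q_i$, $e_i$ and $h$
for this matrix as above.

Distinct monomials take distinct values at the primes, so $M_x(t)=d_x(t)M_{e_i}(t)$
holds identically, for monomials $d_x(t)$. Thus the formulas above define Laurent
polynomials $T_{ij}(t)$ and $s_i(t)$, and (b) holds whenever $M(t)$ is a signature. The
Laurent polynomial
\[
\det T\cdot\prod_i s_i\cdot\prod_{i,j}T_{ij}\cdot
\prod_{i\ne j}\bigl((T_{ii}T_{jj})^N-T_{ij}^{2N}\bigr)
\]
is nonzero at the primes. By Observation~\ref{obs:vdm} it is nonzero at
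$t=(\gamma_1^k,\dots,\gamma_e^k)$ for some $k\ge1$. There $M(t)=M^{[k]}$ is a
signature, and (a) holds.
\end{proof}

\subsection{Encoding Weights}

Let $\Gamma$ be nonnegative, and consider words over $\{1,2\}$. The matrices $G_1,G_2$
are positive and invertible. By Birkhoff's contraction theorem \cite{Bir}, there is
$\kappa<1$ such that, for nonempty $w$, the cone $G_w\mathbb R^p_{>0}$ has diameter
$O(\kappa^{|w|})$ in Hilbert's projective metric. So along an infinite word $\omega$
these cones shrink to the ray of a probability vector $x(\omega)$. This vector depends
continuously on $\omega$, its entries are bounded away from zero, and $x(w\omega)$ is
proportional to $G_wx(\omega)$.

The vectors $x(111\cdots)$ and $x(222\cdots)$ differ. Otherwise $G_1$ and $G_2$ would
share a positive eigenvector, making the first two columns of $T$ proportional. So we
can fix $a,a'\in[p]$ for which
\[
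\rho(\omega)=\ln\bigl(x(\omega)_a/x(\omega)_{a'}\bigr)
\]
is not constant. Let $X_w$ be the compact set of all values $\rho(w\omega)$, and let
$\delta(w)=O(\kappa^{|w|})$ be its diameter. Write $X=X_\emptyset$.

\begin{observation}\label{obs:delta}
There is $c\in(0,1)$ with $\delta(wz)\ge c\,\delta(w)>0$ for all words $w$ and letters $z$.
\end{observation}

\begin{proof}
Let $U$ be the span of all $x(\omega)\wedge x(\omega')$. Each $\wedge^2G_z$ maps $U$ into
itself, and does so bijectively since $G_z$ is invertible. Define $\psi_w\in U^*$ by
\[
\psi_w(x\wedge x')=(G_wx)_a(G_wx')_{a'}-(G_wx)_{a'}(G_wx')_a ,
\]
and give $U^*$ the norm $\|\psi\|=\max_{\omega,\omega'}|\psi(x(\omega)\wedge x(\omega'))|$.
We have $\psi_\emptyset\ne0$ and $\psi_{wz}=\psi_w\circ\wedge^2G_z$. Hence
$\|\psi_{wz}\|\ge c_1\|\psi_w\|>0$ for a constant $c_1$. For $x=x(\omega)$ and
$x'=x(\omega')$,
\[
e^{\rho(w\omega)-\rho(w\omega')}-1=\frac{\psi_w(x\wedge x')}{(G_wx)_{a'}(G_wx')_a}.
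\]
Since $\rho$ is bounded and the entries of $x,x'$ are bounded below, $\delta(w)$ is
within constant factors of $\|\psi_w\|/(R_aR_{a'})$, where $R_a,R_{a'}$ are the
corresponding row sums of $G_w$. Appending a letter increases row sums by at most a
constant factor.
\end{proof}

\begin{lemma}\label{lem:cantor}
For an integer $m\ge1+2/c$, the $m$-fold sumset $X+\dots+X$ is the interval
$[m\min X,\,m\max X]$.
\end{lemma}

\begin{proof}
Let $J_w$ be the convex hull of $X_w$. Say that $w$ has \emph{scale} $\eta$ if
$c\eta\le\delta(w)\le\eta$. Suppose that $t\in J_{w_1}+\dots+J_{w_m}$, where every $w_i$
has scale $\eta$. By Observation~\ref{obs:delta}, $w_i$ has extensions $w_i^-$ and
$w_i^+$ of scale $\eta/2$ whose intervals contain the left and right endpoints of
$J_{w_i}$, respectively. Put
\[
L_j=\sum_{i\le j}J_{w_i^+}+\sum_{i>j}J_{w_i^-}\qquad(0\le j\le m).
\]
The intervals $L_0$ and $L_m$ contain the two endpoints of $\sum_iJ_{w_i}$. Consecutive
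intervals $L_{j-1},L_j$ share $m-1$ summands, of total length at least
$(m-1)c\eta/2\ge\eta$. Their remaining summands both lie in $J_{w_j}$, which has length at
most $\eta$. So $L_{j-1}$ and $L_j$ intersect, and some $L_j$ contains $t$.

Start with empty words and $\eta=\delta(\emptyset)$, and iterate. Every $t$ in the
interval is then a limit of points of the compact sumset.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}, ``only if'']
Take terminal tuples $x,x',y_1,\dots,y_p$, and put
\[
\mathbf u=(e_a,e_{a'},e_1,\dots,e_p),\qquad \mathbf v=(e_{a'},e_a,e_1,\dots,e_p).
\]
Attach the chain of a word $w$ with $x_0=x$ and $x_{n+1}=y_1$. This adds
$\ln((G_wT)_{a1}/(G_wT)_{a'1})$ to $\ln(g(\mathbf u)/g(\mathbf v))$, and this amount is
within $O(\kappa^{|w|})$ of every point of $X_w$. Attaching the chain at $x'$ instead
subtracts the same amount.

Put $L=m\,\delta(\emptyset)$. By Lemma~\ref{lem:cantor}, using $m$ chains at each of $x$
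and $x'$, we can approximate any log-ratio in $[-L,L]$ to within $\varepsilon$ at size
$O(\log(1/\varepsilon))$. In particular, some fixed gadget has log-ratio in $(0,L]$.
With $O(b)$ copies of this gadget or of its mirror image we come within $L$ of
$\ln\lambda$. Approximate the remainder with $\varepsilon=2^{-2b-1}$. The error in the
ratio is at most $2^b(e^\varepsilon-1)\le2^{-b}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The weights $\lambda=2,4,6,\dots,2^b$ give $2^{b-1}$ distinct signatures of size $O(b)$.
By Lemma~\ref{lem:sig}, $\tau_\Gamma(n)\ge2^{\Omega(n)}$. Instances of size at most $n$
have nonnegative integer counts at most $2^{O(n)}$.
\end{proof}

\subsection{Complex Weights}

Here we use two published facts. First, a subsemigroup of $GL_p(\K)$, with $\K$ a
finitely generated field, either contains a free subsemigroup on two generators or
generates a virtually nilpotent group \cite{OS}. Second, in a connected nilpotent linear
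algebraic group, semisimple elements are central \cite[Theorem 10.6]{Bor}.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:complex}]
Suppose that $G_1,\dots,G_p$ generate a virtually nilpotent group. The identity
component $H^0$ of its Zariski closure is then nilpotent, normal and of some finite index
$e$. For $i\ne j$, put
\[
\Delta_{ij}=(G_j^{-1}G_i)^e=\diag\bigl((T_{li}/T_{lj})^e\bigr)_{l\in[p]}\in H^0.
\]
This matrix is central in $H^0$. Its $i$-th and $j$-th diagonal entries differ, by
Lemma~\ref{lem:chain}(a). As this holds for all $i\ne j$, every element of $H^0$ is
diagonal. So $G_1\Delta_{12}=\Delta'G_1$ for a diagonal matrix $\Delta'$. Since $G_1$ has
no zero entry, $\Delta_{12}$ is scalar, a contradiction.

Hence the products $G_w$ contain a free subsemigroup on two generators. Words of length
at most $n$ therefore give $2^{\Omega(n)}$ distinct matrices $G_wT$. Now apply
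Lemmas~\ref{lem:chain}(b) and~\ref{lem:sig}.
\end{proof}

\section{Proof of Upper Bound}\label{sec:upper}

From now on $\Gamma$ is balanced. Ordinary variable elimination produces nested sums of
unbounded depth. We will eliminate variables so that every nesting passes to a smaller
domain. A count is then described by an unordered tree of bounded depth and linear size,
and there are only subexponentially many such trees.

\subsection{Technical Preliminaries}

Let $\mathcal C_r\subseteq\C^{D^r}$ be the Zariski closure of the set of $r$-terminal
signatures, and let $\mathcal C=\bigcup_r\mathcal C_r$.

\begin{observation}\label{obs:closure}
Functions in $\mathcal C$ satisfy \eqref{eq:B}. A gadget whose constraints lie in
$\mathcal C$ has its signature in $\mathcal C$. If $F\in\mathcal C$, then
$F^{[k]}\in\mathcal C$ for all $k\in\mathbb Z$.
\end{observation}

\begin{proof}
Condition \eqref{eq:B} is polynomial. The signature of a fixed gadget is a polynomial
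function of its constraints, and it maps signatures to signatures. This proves the first
two claims, and the third for $k\ge1$. A polynomial evaluated at $F^{[k]}$ has the form
$\sum_ic_i\gamma_i^k$ with distinct $\gamma_i\ne0$. If it vanishes for all $k\ge1$, it
vanishes for all $k\in\mathbb Z$ by Observation~\ref{obs:vdm}.
\end{proof}

We also need quotient domains. A \emph{sort} is a set $\Omega/\theta$, where $\theta$ is
an equivalence relation on a nonempty set $\Omega\subseteq D^r$ and the indicator of
$\theta$ lies in $\mathcal C_{2r}$. For example, $D^r$ is a sort. A function on a product
of sorts is \emph{admissible} if its lift to tuples over $D$, extended by zero, lies in
$\mathcal C$. A relation is admissible if its indicator is.

\begin{observation}\label{obs:adm}
Admissible functions satisfy \eqref{eq:B}. They are closed under products, integer
powers, adding dummy variables, and summing out variables. Admissible relations include
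equality and are closed under conjunction and projection. The quotient of a nonempty
subset of a product of sorts by an admissible equivalence relation is a sort, and the
graph of the quotient map is admissible.
\end{observation}

\begin{proof}
Apply Observation~\ref{obs:closure} to the lifts. To add a dummy variable, multiply by
$\theta(x,x)$. To sum over $\Omega/\theta$, first multiply by
$(\sum_{x'}\theta(x,x'))^{[-1]}$ and then sum over $x$. To project a relation, sum and take
the zeroth power. Equality, and the graph of a quotient map, lift to the equivalence
relation in question.
\end{proof}

In particular, the blocks of an admissible matrix induce an admissible equivalence
relation on its nonzero columns: two columns are equivalent if they have a nonzero entry
in a common row.

\begin{observation}\label{obs:commute}
Let $\mu\ne0$ be a nonnegative admissible function of $x_1,\dots,x_m$, normalized to a
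probability distribution on its support. Let $E_i$ be conditional expectation given $x_i$.
For $i\ne j$, the operators $E_iE_j$ and $E_jE_i$ both equal conditional expectation given
the block containing $(x_i,x_j)$.
\end{observation}

\begin{proof}
The joint marginal of $x_i,x_j$ is block-rank-one, so they are independent given the block.
\end{proof}

To disregard roots of unity, let $V=\K^*\otimes\mathbb Q$, written additively, and let
$\nu:\K^*\to V$ be the natural homomorphism. Its kernel consists of the $N$ roots of unity
in $\K$.

\begin{lemma}\label{lem:unary}
If $F$ is admissible and $\K$-valued, there are $V$-valued functions $\lambda_i$ with
$\nu F(x)=\sum_i\lambda_i(x_i)$ on the support of $F$.
\end{lemma}

\begin{proof}
We induct on the number $m\geq1$ of variables, the case $m=1$ being trivial. Write
$x=(y,a)$ with $a=x_m$. On the support, $F(y,a)^N=g(y)h(a)$ with $g,h$ valued in $\K^*$.
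For the column set $B$ of a block, put $S_B(k)=\sum_{a\in B}h(a)^k$. The product
$\prod_BS_B(k)$ is nonzero at $k=0$. By Observation~\ref{obs:vdm} it is nonzero for some
$k\ge1$. Put $F'(y)=\sum_aF^{[kN]}(y,a)$. On the support of $F$ we have $F'(y)\neq0$ and
\[
kN\,\nu F(y,a)=\nu F'(y)+k\,\nu h(a)-\nu S_B(k),
\]
where $B$ is determined by $a$. Apply the induction hypothesis to $F'$.
\end{proof}

Consider an admissible $\K$-valued matrix $F(y,a)$. A \emph{type} is a class of
proportional nonzero rows. Two rows $y,y'$ in a block with column set $B$ satisfy
\[
F(y',a)=\gamma\,\omega(a)F(y,a)\quad(a\in B),\qquad \omega(a)^N=1,
\]
for some $\gamma\ne0$. A \emph{level} of $B$ is a maximal subset on which $F(y,\cdot)^N$
is constant. The levels do not depend on $y$.

\begin{lemma}\label{lem:types}
If $y,y'$ have different types, then $\sum_{a\in L}\omega(a)=0$ for every level $L$.
Consequently, the number of types in a block is at most the size of its smallest level.
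Moreover, having the same type is an admissible equivalence relation.
\end{lemma}

\begin{proof}
Put $\pi(a)=F(y,a)^N$ and $P_\omega(k)=\sum_{a\in B}\omega(a)\pi(a)^k$. The admissible
matrix
\[
H_k(y,y')=\sum_aF^{[kN-1]}(y,a)\,F(y',a)
\]
has the following submatrix on $\{y,y'\}$:
\[
\begin{pmatrix}P_1(k)&\gamma P_\omega(k)\\
\gamma^{kN-1}P_{\bar\omega}(k)&\gamma^{kN}P_1(k)\end{pmatrix}.
\]
By \eqref{eq:B},
\[
P_1P_\omega P_{\bar\omega}\bigl(P_1^{2N}-(P_\omega P_{\bar\omega})^N\bigr)=0
\quad\text{for all }k.
\]
By Observation~\ref{obs:vdm}, this is an identity in the group ring of the group generated
by the $\pi(a)$. That group is free abelian, so the ring is a domain and one factor is
zero. The factor $P_1$ is not. If the last factor is zero, then $k=0$ gives
$|\sum_a\omega(a)|=|B|$, so $\omega$ is constant and $y,y'$ have the same type. Otherwise
$P_\omega=0$ or $P_{\bar\omega}=0$, and either says that $\omega$ sums to zero on every level.

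Fix a row of the block, and take the vector $\omega$ of one row of each type relative to
it. These vectors are pairwise orthogonal on every level, which bounds their number.
Finally, $H_0(y,y')\ne0$ exactly when $y,y'$ are nonzero rows of the same type.
\end{proof}

\subsection{Fundamental Operations: Splitting and Summing}

Let $q$ be the maximum of $|D|$ and of $|D|^r$ over the arities $r$ in $\Gamma$.

\begin{definition}
A \emph{state} consists of an admissible function $F:A_1\times\dots\times A_m\to\K$, with
all $|A_i|\le q$, and \emph{weights} $\ell_i:A_i\to V$ such that
\[
\nu F(x)=\sum_i\ell_i(x_i)\quad\text{on the support of }F.
\]
We require its \emph{value} $\sum_xF(x)$ to be nonzero. The \emph{size} of $x_i$ is
$|A_i|$, and its \emph{entries} are the values of $\ell_i$.
\end{definition}

After every operation we \emph{trim} each $A_i$ to the projection of the support, which is
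again a sort. A variable is \emph{determined} if it is a function of the other variables on
the support.

For $\ell:[s]\to V$ with $s\le q$, let $\partial\ell\subseteq V$ consist of the following
elements.
\begin{enumerate}
\item[(i)] The entries of $\ell$.
\item[(ii)] Consider each set $\mathcal P$ of partitions of $[s]$ for which $\ell$ can be
written as $\sum_{P\in\mathcal P}\ell_P$, with $\ell_P$ constant on the parts of $P$. Fix
one such decomposition, once and for all, and include the entries of every $\ell_P$.
\item[(iii)] All $\ell(a)+\nu(\sum_{b\in B}r(b))$, where $a\in B\subseteq[s]$ and
$r:B\to\K^*$ has nonzero sum and satisfies $\nu r(b)=\ell(b)-\ell(a)$.
\end{enumerate}
In (iii) there are at most $N$ choices for each $r(b)$. So $|\partial\ell|$ is bounded by a
constant. We identify a sort of size $s$ with $[s]$ arbitrarily.

\begin{lemma}[Splitting lemma]\label{lem:split}
Let $x_1$ be determined and of maximum size $s\ge2$. We can remove $x_1$, preserving the
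value of the state, in one of two ways:
\begin{enumerate}
\item[(a)] add $\ell_1$, through a bijection, to the weight of another variable of size $s$;
\item[(b)] introduce a bounded number of variables of size less than $s$, with entries in
$\partial\ell_1$.
\end{enumerate}
All other weights are unchanged.
\end{lemma}

\begin{proof}
Summing out $x_1$ does not change the nonzero values of $F$. Lemma~\ref{lem:unary}, applied
to the sum, shows that on the support
\[
\ell_1(x_1)=\sum_{j\ge2}\lambda_j(x_j)
\]
for some functions $\lambda_j$. Apply Observation~\ref{obs:commute} to $F^{[0]}$. The
operators $E_j$ have rational coefficients, so they act on $V$-valued functions. They
commute, so $\prod_{j\ge2}(1-E_j)\ell_1=0$. Telescoping gives
\[
\ell_1=\sum_{j\ge2}E_j\prod_{2\le i<j}(1-E_i)\,\ell_1 .
\]
The $j$-th summand is fixed by both $E_1$ and $E_j$. It is therefore constant on the parts
of the partition $P_j$ of $A_1$ given by the blocks of $(x_1,x_j)$.

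If some $P_j$ consists of singletons, then $x_j$ determines $x_1$. Since $|A_j|\le s$, it
does so bijectively, and we use (a). Otherwise let $\mathcal P$ be the set of distinct
partitions $P_j$. For each $P\in\mathcal P$, adjoin a variable in the sort $A_1/P$, equal to
the class of $x_1$. Give it the weight $\ell_P$ from the fixed decomposition in (ii). Then
sum out $x_1$.
\end{proof}

Let $\Lambda$ be the finite set of all $\nu(S)$, where $S$ is a nonzero sum of at most $q$
roots of unity in $\K$. Note that $0\in\Lambda$.

\begin{lemma}[Summing lemma]\label{lem:sum}
Let $x_1$ have size $s$ and not be determined. Preserving the value of the state, we can
replace $x_1$ by one variable of size less than $s$ with entries in $\partial\ell_1$,
together with at most one determined variable of size at most $s$ with entries in
$\Lambda$. The other weights change only by trimming.
\end{lemma}

\begin{proof}
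View $F$ as a matrix with columns $a\in A_1$ and rows $y=(x_2,\dots,x_m)$. The levels of a
block are the level sets of $\ell_1$ in it. By Lemma~\ref{lem:types}, the types form a sort
of size at most $s$. Adjoin a variable $t$ equal to the type of $y$, and sum out $x_1$.

For a type $t$, let $B_t$ be the column set of its block, and fix $a_t\in B_t$. The ratios
$r_t(b)=F(y,b)/F(y,a_t)$, for $b\in B_t$, do not depend on the row $y$ of type $t$. With
$S_t=\sum_{b\in B_t}r_t(b)$, we have
\[
\sum_aF(y,a)=F(y,a_t)\,S_t .
\]
Types with $S_t=0$ disappear on trimming. Giving $t$ the weight $\ell_1(a_t)+\nu(S_t)$ yields
a state, and these entries lie in $\partial\ell_1$ by (iii). If there are fewer than $s$
types, we are done.

Suppose that there are exactly $s$ types. By Lemma~\ref{lem:types}, every block is a single
level. So $\ell_1$ is constant on each block, and each $r_t(b)$ is a root of unity. Since
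$x_1$ is not determined, there are fewer than $s$ blocks. Adjoin a further variable
recording the block of $y$, and give it the weight $\ell_1(a_t)$. The determined variable
$t$ keeps only the weight $\nu(S_t)\in\Lambda$.
\end{proof}

\subsection{Upper Bound Based on Instance Size}

Call a set $Y\subseteq V$ with positive integer costs \emph{thin} if at most $2^{o(n)}$ of its
elements have cost at most $n$. Let $\Sigma Y$ be the set of nonempty finite sums of elements
of $Y$. Let $\partial Y$ be the union of the sets $\partial\ell$ over all $\ell\in Y^s$ and
$s\le q$. In both cases, the cost of an element is the least total cost of the elements of
$Y$ from which it can be produced, counted with multiplicity.

\begin{observation}\label{obs:thin}
If $Y$ is thin, so are $\Sigma Y$ and $\partial Y$.
\end{observation}

\begin{proof}
Let $a_j$ elements of $Y$ have cost $j$. Multisets are counted by total cost by the series
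$\prod_j(1-z^j)^{-a_j}$. It converges for $0<z<1$, since $\sum_ja_jz^j$ does. So its
coefficients grow subexponentially. The claim for $\partial Y$ holds because $q$ and
$|\partial\ell|$ are bounded.
\end{proof}

Let $Y_q$ consist of $\Lambda$ and the images under $\nu$ of the nonzero values of $\Gamma$,
each with cost $1$. A state is \emph{initial} if all its entries lie in $Y_q$.

\begin{theorem}\label{thm:states}
Initial states with at most $m$ variables have at most $2^{o(m)}$ distinct values.
\end{theorem}

\begin{proof}
Define $Y_{s-1}=\partial\Sigma Y_s$ for $s=q,\dots,2$. These sets are thin, and $Y_{s-1}$
contains $\Sigma Y_s$ at no greater cost. We process a state in rounds $s=q,\dots,2$. At the
start of round $s$, all sizes will be at most $s$, and all entries will lie in $Y_s$, with
total cost $O(m)$. This holds for $s=q$.

In round $s$, repeat the following step while a variable of size $s$ exists. If the variable
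is determined, split it. Otherwise sum it; if this creates a variable of size $s$, split that
variable at once. Each step reduces the number of variables of size $s$.

Let $c$ be the total cost at the start of the round. There are at most $c$ variables, and
hence at most $c$ steps. Call a variable \emph{old} if it was present at the start or was
created with entries in $\Lambda$. Together, old variables bring in cost at most $(q+1)c$.
Every other variable has size less than $s$, so it is affected only by trimming during this
round.

Operation (a) of Lemma~\ref{lem:split} merges two old variables. It keeps their entries in
$\Sigma Y_s$ and does not increase their total cost. Every other operation removes an old
variable with some weight $\ell$. Apart from the entries in $\Lambda$ already counted, it
creates a bounded number of entries in $\partial\ell\subseteq Y_{s-1}$. Each of these costs at
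most the total cost of $\ell$. A variable is removed only once, so the round ends with total
cost $O(c)$.

After the last round all sorts are singletons. So the value $Z$ of the state is the only value
of $F$, and $\nu(Z)$ is the sum of the entries. This is an element of cost $O(m)$ in the thin
set $\Sigma Y_1$. Each element of $V$ has at most $N$ preimages under $\nu$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:complex}]
Let $Z(I)\ne0$. Give each variable of $I$ weight zero. For each constraint $f$ of arity $r$,
adjoin a variable in $D^r$ equal to the tuple of its arguments, with weight $\nu f$. Let $F$ be
the product of the constraints and these equalities. After trimming, this is an initial state
with $|I|$ variables and value $Z(I)$. Apply Theorem~\ref{thm:states}.
\end{proof}

By Lemma~\ref{lem:sig}, gadgets of size $O(b)$ with a fixed number of terminals have only
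$2^{o(b)}$ signatures. They cannot approximate all of $2,4,\dots,2^b$. This proves the ``if''
direction of Theorem~\ref{thm:weights}.

\subsection{Upper Bound Based on the Count}

Theorem~\ref{thm:main}(a) allows instances of any size. We show that an instance with count $Z$
reduces to an initial state with $O(\log Z)$ variables.

\begin{lemma}[Spreading lemma]\label{lem:spread}
There is $c=c(q)>0$ with the following property. Let $R\subseteq A_1\times\dots\times A_m$ be an
admissible relation that projects onto each $A_i$, where $|A_i|\le q$. Then some probability
distribution on $R$ has $\Pr[x_i=a]\ge c$ for all $i$ and all $a\in A_i$.
\end{lemma}

\begin{proof}
Let $\Theta_i$ be the set of admissible equivalence relations on $A_i$; it contains equality.
For each $\theta\in\Theta_i$, adjoin a variable recording the $\theta$-class of $x_i$, and call
it a \emph{view} of $x_i$. List all views of all variables in order of nonincreasing size. Start
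with the indicator $\mu$ of $R$. For each view in turn, divide $\mu$ by its current marginal on
that view. Throughout, $\mu$ is admissible and positive on $R$.

Fix a view $\pi$ of $x_i$. Immediately after its own step, its marginal is constant. By
Observation~\ref{obs:commute}, the step of a later view $\pi'$ multiplies this marginal by a
function of the block of $(\pi,\pi')$. If each block contains one value of $\pi$, then $\pi'$
determines $\pi$. It does so bijectively, since $\pi'$ is no larger, and the marginal of $\pi$
becomes constant again. Otherwise the block is a strictly coarser view of $x_i$.

Normalize the final $\mu$, and let $p$ be its marginal on $A_i$. For $\theta\in\Theta_i$, let
$p_\theta$ be the induced distribution on $A_i/\theta$. We have shown:
\begin{quote}
for every $\theta\in\Theta_i$, the function $\ln p_\theta$ is a constant plus a sum of functions
of strictly coarser members of $\Theta_i$.
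\end{quote}
At most one positive probability vector has this property. Indeed, suppose that $p\ne p'$ both
do, and choose a coarsest $\theta$ with $p_\theta\ne p'_\theta$. All strictly coarser marginals
agree, so
\[
\sum_{a\in A_i/\theta}\bigl(p_\theta(a)-p'_\theta(a)\bigr)
\bigl(\ln p_\theta(a)-\ln p'_\theta(a)\bigr)=0 .
\]
Every summand is nonnegative and one is positive, a contradiction.

Thus $p$ is determined by $(A_i,\Theta_i)$. Up to bijection there are only finitely many such
pairs with $|A_i|\le q$. Let $c$ be the least coordinate of any resulting vector.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $2\le Z(I)\le K$, and form the initial state of $I$ as above. On its support $R$ we have
$F=\prod_iw_i(x_i)$, where each $w_i$ is either the constant $1$ or a constraint. All values of
the $w_i$ are positive integers. Repeatedly sum out a determined variable with $w_i\equiv1$, for
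as long as one exists. This preserves the product form, and leaves an initial state with the
same value.

Let $m'$ of the remaining variables have $w_i\not\equiv1$, and let $m''$ of them not be
determined. Every remaining variable is of at least one of these kinds. Take the distribution
given by Lemma~\ref{lem:spread}.

By linearity of expectation, some $x\in R$ has $w_i(x_i)\ge2$ for at least $cm'$ indices. Hence
$K\ge2^{cm'}$.

For each variable $x_i$ that is not determined, view $R$ as a matrix with columns indexed by
$x_i$. Choose a block with column set $B_i$ of size at least two. Again by linearity of
expectation, some $x\in R$ has $x_i\in B_i$ for at least $cm''$ indices. In any tuple of $R$, a
coordinate lying in $B_i$ may be replaced by any other element of $B_i$. Making these
replacements one at a time gives $K\ge|R|\ge2^{cm''}$.

So at most $(2/c)\log K$ variables remain. Theorem~\ref{thm:states} now gives
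$\sigma_\Gamma(K)\le1+2^{o(\log K)}$.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:concl}

For finite constraint languages with nonnegative integer values, three properties coincide:
lying on the \#P-hard side of the dichotomy, realizing polynomially many counts below $K$, and
encoding $b$-bit weights at cost $O(b)$. Growth in the instance size also detects the dichotomy
for complex weights.

Neither side can be strengthened uniformly in the obvious way. Replacing each function of
$\Gamma$ by its $d$-fold tensor power preserves unbalance and raises every count to the $d$-th
power. So the exponent in Theorem~\ref{thm:main}(b) can be arbitrarily small, and a hard language
need not realize every $k$. On the other side, Appendix~\ref{app:trees} gives, for every $j$, a
balanced language with $\log\tau_\Gamma(n)=\Omega(n/\log^{(j)}n)$, where $\log^{(j)}$ is the
$j$-fold iterated logarithm.

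Those examples use transcendental weights, and we do not know whether integer weights can match
them. Two further questions remain. Which hard languages realize all large multiples of some fixed
integer? Does Theorem~\ref{thm:main}(a) hold for signed integer weights, where a large instance can
have a small count through cancellation?

\appendix
\section{Deferred proofs}

\subsection{Proof of Theorem~\ref{thm:known} for complex values}\label{app:cc}

Cai and Chen \cite{CC} consider signatures $F$ with distinct terminals, viewed as matrices whose
columns are indexed by the last variable. To \emph{purify} finitely many of them, write their
nonzero values as roots of unity times monomials in multiplicatively independent generators. Then
replace the generators by distinct primes and clear denominators. Their theorem gives a
polynomial-time algorithm if the following conditions all hold, and \#P-hardness otherwise.
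\begin{enumerate}
\item After purification, $|F|$ is block-rank-one. Two rows of $F$ in the same block are
proportional, or are orthogonal on each level set of their absolute values.
\item For two prefixes of row indices of the same length, the sets of types of the rows extending
them are equal or disjoint.
\item One operation $\varphi:D^3\to D$ with $\varphi(a,b,b)=\varphi(b,b,a)=a$ preserves all supports
and all relations of having the same type.
\end{enumerate}
Liu and Meng \cite{LM} have shown that the first condition implies the others. We check all three
directly.

Suppose that $\Gamma$ is balanced. Up to scaling, purification is multiplicative and fixes roots of
unity. It gives two numbers the same absolute value exactly when their ratio is a root of unity. So
the first condition follows from \eqref{eq:B} and Lemma~\ref{lem:types}. The relation between a prefix
and the types extending it is admissible, and hence is a union of blocks. This is the second
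condition.

For the third we use the standard argument. Fix finitely many of the relations. The ternary
operations preserving them form an admissible relation on $|D|^3$ variables. So the set of pairs
\[
\bigl((\varphi(a,b,b))_{a,b},\ (\varphi(b,b,a))_{a,b}\bigr)
\]
is admissible. With $\mathbf a=(a)_{a,b}$ and $\mathbf b=(b)_{a,b}$, the three coordinate projections
give the pairs $(\mathbf a,\mathbf b)$, $(\mathbf b,\mathbf b)$ and $(\mathbf b,\mathbf a)$. Hence
$(\mathbf a,\mathbf a)$ occurs as well. There are only finitely many operations, so one works for all
the relations.

Conversely, let a signature matrix $M$ violate \eqref{eq:B}. After adding dummy terminals, $M$ is a
binary function on some domain $D^r$. Its purification has an absolute value that is not
block-rank-one. So counting over the language $\{M\}$ is \#P-hard. That problem reduces to counting
over $\Gamma$ by substituting the gadget. \qed

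\subsection{Balanced languages with nearly exponential growth}\label{app:trees}

Fix $d\ge3$ and algebraically independent numbers $t_1,\dots,t_d$. On $D=\{0,\dots,d\}$, for
$j\in[d]$, let $f_j(x,y)=0$ unless $y\le j$ and $x=\min(y,j-1)$. In that case let $f_j(x,y)=t_j$ if
$y=j$, and $f_j(x,y)=1$ otherwise.

Represent each variable $x$ by the bits $[x\ge i]$, $i\in[d]$. The constraint $f_j$ equates the first
$j-1$ bits of its arguments, forces some later bits to vanish, and weights one bit. After equal bits
are identified, they form a forest of depth at most $d$. The assignments of nonzero weight are the
ancestor-closed sets that avoid the forced zeros. So a count of size $n$ is determined by an unordered
forest of bounded depth with $O(n)$ vertices, labelled by zero marks and by exponents of total at most
$n$. Iterating the multiset estimate in Observation~\ref{obs:thin} shows that there are $2^{o(n)}$
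such forests. By Theorem~\ref{thm:complex}, the language is balanced.

Now take a rooted tree of depth at most $d$ with at least one edge. Apply $f_j$ to each edge from depth
$j-1$ to depth $j$. The count is $\prod_vp_v$ over the children $v$ of the root, where for $v$ at depth
$j$,
\[
p_v=1+t_j\prod_{u\text{ a child of }v}p_u .
\]
Each $p_v$ is linear in $t_j$ with constant term $1$, so it is irreducible. By unique factorization, the
count determines the tree. The logarithm of the number of such trees with $n$ vertices is
$\Theta(n/\log^{(d-2)}n)$ \cite{PPPS}. \qed

\end{document}
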